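\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title[Simple zeros of zeta functions of quadratic fields]
{Simple Zeros of Zeta Functions of Quadratic Fields and
Common Zeros of Dirichlet $L$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis for Dirichlet $L$-functions, we prove that more
than $15\%$ of the zeros of the Dedekind zeta function of a quadratic field are
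simple. The proportion obtained by J.~B.~Conrey, A.~Ghosh and S.~M.~Gonek under
this hypothesis is $1/27=3.70\ldots\%$. Our result holds for the product of any
two distinct primitive Dirichlet $L$-functions. We also lower the bound for the
proportion of zeros that two such functions can have in common from $2/3$ to
$30/47$.

The proofs rest on a mixed discrete mean value formula. It allows us to use test
functions which are not mollifiers, and which detect a common zero only after a
symmetrization over the two $L$-functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

The problem behind this paper is to count the simple zeros of the Dedekind zeta
function $\zeta_K(s)=\zeta(s)L(s,\chi_K)$ of a quadratic field $K$. All its
nontrivial zeros are expected to be simple. A zero can fail to be simple in two
ways: it can be a multiple zero of one factor, or a zero of both factors. Our main
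result, Theorem~\ref{thm_main}, comes from treating these possibilities together,
and it applies to any two Dirichlet $L$-functions. By GRH we mean the Riemann
hypothesis for all Dirichlet $L$-functions.

Let us review the earlier work. J.~B.~Conrey, A.~Ghosh and S.~M.~Gonek \cite{CGG1}
showed unconditionally that $\zeta_K$ has $\gg T^{6/11}$ simple zeros up to height
$T$, and the exponent was later raised by X.~Wu and L.~Zhao \cite{WZ}. In
\cite{CGG2}, Conrey, Ghosh and Gonek obtained a positive proportion: $1/54$ on the
Riemann hypothesis for $\zeta$, and $1/27$ on GRH. These numbers arise as follows.
At least $19/27$ of the zeros of $\zeta$ are simple, see \cite{CGG3} and the paper
of H.~M.~Bui and D.~R.~Heath-Brown \cite{BH}. At most $2/3$ of them are zeros of
$L(s,\chi_K)$. The difference is $1/27$, and on GRH the two factors can be
interchanged.

H.~L.~Montgomery's pair correlation method \cite{Mo}, applied to $\zeta_K$, gives
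a positive proportion of distinct zeros but no simple zeros, see \cite{LRTW}. For
$\zeta$ itself there has been recent progress, see the unconditional results of
L.~Alp\"oge and R.~Furman \cite{AF}, and the work of Y.~Xu \cite{Xu} on improving
$19/27$ by means of long mixed moments. We do not use these results. To reach our
first theorem by the above subtraction, one would need more than $81.6\%$ in place
of $19/27=70.37\ldots\%$.

Our argument has two ingredients. First, we replace the subtraction by a quadratic
inequality, which takes into account the correlation between the functions
detecting the two kinds of multiple zeros. Second, we use the fact that a common
zero is counted twice, once for each $L$-function. A function which changes sign
when the $L$-functions are interchanged may therefore be inserted in the detector,
even if nothing is known about its value at the common zero. This admits Dirichlet
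polynomials of length almost $T$, whereas the mollifiers are limited to length
$T^{1/2}$. The required averages are all given by one formula,
Theorem~\ref{thm_mean}, which is proved in Section~3. The numerical constants are
computed in Section~2.

We begin with the case of a quadratic field.

\begin{theorem}\label{thm_quad}
Assume GRH and let $K$ be a quadratic field. Let $N_K(T)$ be the number of zeros
$\frac12+i\gamma$ of $\zeta_K$ with $0<\gamma\le T$, counted with multiplicity,
and let $N_K^{\,s}(T)$ be the number of those which are simple. Then
$$
 \liminf_{T\to\infty}\frac{N_K^{\,s}(T)}{N_K(T)}>\frac3{20}.
$$
\end{theorem}

\begin{remark}
This is the case $\chi_1=1$, $\chi_2=\chi_K$ of Theorem~\ref{thm_main}(i).
\end{remark}

For the general statement, fix two distinct primitive Dirichlet characters
$\chi_1,\chi_2$. The character of conductor $1$ is allowed. Write
$$
 L_j(s):=L(s,\chi_j),\qquad \LL:=\log T,\qquad N:=\frac{T\LL}{2\pi}.
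$$
Each $L_j$ has $(1+o(1))N$ zeros $\rho=\frac12+i\gamma$ with $0<\gamma\le T$. Let
$Z(T)$ be the \emph{set} of zeros of $L_1L_2$ in this range, and let
$m_j(\rho)\ge0$ be the order of $L_j$ at $\rho$.

\begin{theorem}\label{thm_main}
Assume GRH. Then, as $T\to\infty$,\newline
(i) the number of simple zeros of $L_1L_2$ in $Z(T)$ is at least
$$
 \Big(\frac{40631}{270000}+o(1)\Big)\,2N,
 \qquad\text{where}\quad \frac{40631}{270000}=0.1504\ldots;
$$
(ii) the common zeros of $L_1$ and $L_2$ satisfy
$$
 \sum_{\rho\in Z(T)}\min\big(m_1(\rho),m_2(\rho)\big)
 \le\Big(\frac{30}{47}+o(1)\Big)N,
 \qquad\text{where}\quad\frac{30}{47}=0.6382\ldots.
$$
\end{theorem}

\begin{remark}
Part (ii) says that $L_1/L_2$ has at least $(\frac{17}{47}+o(1))N$ zeros up to
height $T$, counted with multiplicity, and the same bound holds for its poles. The
method of \cite{CGG2} gives $\frac13$ in place of $\frac{17}{47}$. The expected
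constants in (i) and (ii) are $1$ and $0$, and these conjectures remain open.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We first describe the test functions. A smooth real function $\Phi(a,v)$ on the
quadrant $a,v\ge0$ is called \emph{long} if
$$
 \Phi(a,v)=P_0(v)+aP_1(v),\qquad P_0(v)=P_1(v)=0\ \text{ for }v\ge\theta,
$$
for some $\theta<\frac12$. It is called \emph{short} if it is the restriction of a
function in $C_c^\infty(\R^2)$ and vanishes for $a+v\ge2\theta$, for some
$\theta<\frac12$. A sum of a long and a short function is called
\emph{admissible}. For an admissible $\Phi$ and $\re s>1$ put
\begin{equation}\label{eq_G}
 G_j(s;\Phi):=\sum_{l,k\ge1}\frac{\chi_j(lk)\mu(k)}{(lk)^s}\,
 \Phi\Big(\frac{\log l}{\LL},\frac{\log k}{\LL}\Big).
\end{equation}
If $\Phi$ is short, this is a Dirichlet polynomial of length at most
$T^{2\theta}$. If $\Phi$ is long, it is continued analytically by
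$$
 G_j(s;\Phi)=L_j(s)M_j(s;P_0)-\frac{L_j'(s)}{\LL}M_j(s;P_1),
$$
where $M_j(s;P):=\sum_k\chi_j(k)\mu(k)P(\log k/\LL)k^{-s}$. We attach to $\Phi$ a
\emph{constant} and an \emph{amplitude},
$$
 c_\Phi:=\Phi(0,0),\qquad
 f_\Phi:=(\partial_v-\partial_a)\Phi\ \text{ restricted to }[0,1]^2 .
$$
The function $1$ is of the form \eqref{eq_G}, with constant $1$ and amplitude $0$.
To see this, take a short $\Phi$ depending only on $a+v$, with $\Phi(0,0)=1$.

For $c\in\R$ and real $f,g\in L^2([0,1]^2)$ define
\begin{equation}\label{eq_Q}
 Q(c,f,g):=\int_0^1\Big(c+\int_0^1f(a,v)\,dv\Big)^2da
 +\int_0^1\!\!\int_0^1\big(\widetilde f^{\,2}+g^2\big)\,da\,dv,
\end{equation}
where $\widetilde f(a,v):=f(a,v)-\int_0^1f(a',v)\,da'$. We write
$\langle\cdot,\cdot\rangle$ for the symmetric bilinear form of $Q$. By
Theorem~\ref{thm_mean} below, for admissible $\Phi,\Psi$ and $j=1,2$,
\begin{equation}\label{eq_mean}
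 \frac1N\sum_{\rho\in Z(T)}m_j(\rho)\,
 \big|G_j(\rho;\Phi)+G_{3-j}(\rho;\Psi)\big|^2
 \longrightarrow Q(c_\Phi+c_\Psi,f_\Phi,f_\Psi).
\end{equation}

Now take a real $\omega\in C_c^\infty((0,\frac12))$ and put
$P(v):=\int_v^\infty\omega$. Take also an admissible $\Phi$, and denote its
amplitude by $h$. For $j=1,2$ set
$$
 U_j(s):=1-\frac{L_j'(s)}{\LL}M_j(s;P),\qquad
 V_j(s):=1-G_j(s;\Phi)+G_{3-j}(s;\Phi).
$$
In \eqref{eq_mean} these two functions correspond to the triples
\begin{equation}\label{eq_uv}
 \bu:=\big(1,\,-P(v)-a\omega(v),\,0\big),\qquad \bv:=(1,-h,h),
\end{equation}
which do not depend on $j$. We shall use only the following two pointwise facts:
$U_j(\rho)=1$ if $m_j(\rho)\ge2$, and $V_1+V_2=2$ identically. The second one gives
\begin{equation}\label{eq_sym}
 |V_1|^2+|V_2|^2\ge2 .
\end{equation}

To combine $U_j$ and $V_j$ we use the quadratic form from P.~O.~Berge's
two-variable Chebyshev inequality \cite{Be}. Put
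$$
 F_j:=\tfrac13|U_j+V_j|^2+|U_j-V_j|^2
 =|U_j|^2+\tfrac13|U_j-2V_j|^2
 =|V_j|^2+\tfrac13|V_j-2U_j|^2 .
$$
Thus $F_j\ge\max(|U_j|^2,|V_j|^2)$. We claim that at each $\rho\in Z(T)$ with
$m_1+m_2\ge2$,
\begin{equation}\label{eq_point}
 m_1F_1+m_2F_2\ge m_1+m_2 .
\end{equation}
If one of the orders is zero, then the other one, say $m_j$, is at least $2$. In
this case $F_j\ge|U_j|^2=1$, and \eqref{eq_point} holds. If both orders are
positive, then $F_1+F_2\ge2$ by \eqref{eq_sym}. Moreover $(m_j-1)F_j\ge m_j-1$ for
each $j$, because either $m_j=1$ or $U_j=1$. The sum of these three inequalities
is \eqref{eq_point}. In the same way, \eqref{eq_sym} gives at every
$\rho\in Z(T)$
\begin{equation}\label{eq_point2}
 m_1|V_1|^2+m_2|V_2|^2\ge2\min(m_1,m_2).
\end{equation}

We sum \eqref{eq_point} and \eqref{eq_point2}, use $F_j\ge0$ at the simple zeros,
and apply \eqref{eq_mean}. This yields
\begin{align}
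 \limsup_{T\to\infty}\frac1{2N}
 \sum_{\substack{\rho\in Z(T)\\ m_1+m_2\ge2}}(m_1+m_2)
 &\le\frac43\big(Q(\bu)+Q(\bv)-\langle\bu,\bv\rangle\big),\label{eq_b1}\\
 \limsup_{T\to\infty}\frac1{N}\sum_{\rho\in Z(T)}\min(m_1,m_2)
 &\le Q(\bv).\label{eq_b2}
\end{align}

Next we remove the smoothness conditions. Introduce the rectangle and the triangle
$$
 \mathcal R:=[0,1]\times[0,\tfrac12],\qquad
 \mathcal T:=\{(a,v):\ a>0,\ v>\tfrac12,\ a+v<1\}.
$$
If $p_0,p_1\in C_c^\infty((0,\frac12))$, then $p_0(v)+ap_1(v)$ is the amplitude of
the long function with $P_1=-\int_v^\infty p_1$ and
$P_0=-\int_v^\infty(p_0+P_1)$. Every $h\in C_c^\infty(\mathcal T)$ is the amplitude
of the short function $\int_0^vh(a+v-t,t)\,dt$. The right-hand sides of
\eqref{eq_b1} and \eqref{eq_b2} are continuous in $\omega$ and $h$ with respect to
the $L^2$ norms. Hence both bounds hold for all real $\omega\in L^2(0,\frac12)$,
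extended by zero, and all real $h\in L^2$ which vanish outside
$\mathcal R\cup\mathcal T$ and are affine in $a$ on $\mathcal R$. The choices made
in Proposition~\ref{prop_num} now give (i) and (ii).
\end{proof}

\section{Explicit values of the quadratic form}

In this section $\bu$ and $\bv$ are the triples \eqref{eq_uv}, the function $h$
vanishes outside $\mathcal R\cup\mathcal T$, and $b:=a-\frac12$.

\begin{proposition}\label{prop_num}
(i) Let $\omega(v)=\frac35(4v+1)$ on $(0,\frac12)$, and let
$$
 h=\tfrac{23}{50}+\tfrac13\,b\,\omega(v)\ \text{ on }\mathcal R,\qquad
 h=\tfrac6{25}\ \text{ on }\mathcal T .
$$
Then
$$
 \frac43\big(Q(\bu)+Q(\bv)-\langle\bu,\bv\rangle\big)
 =\frac{229369}{270000}=1-\frac{40631}{270000}.
$$
(ii) Let $h=\frac{30}{47}$ on $\mathcal R$ and $h=\frac{16}{47}$ on $\mathcal T$.
Then $Q(\bv)=\frac{30}{47}$.
\end{proposition}

\begin{proof}
(i) We have
$$
 \int\omega=\frac35,\qquad \int P=\int v\,\omega=\frac7{40},\qquad
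 \int\omega^2=\frac{39}{50},\qquad \iint_{\mathcal R}b^2\omega^2=\frac{13}{200}.
$$
The function $c+\int f\,dv$ in \eqref{eq_Q} equals, for $\bu$ and $\bv$
respectively,
$$
 w_1=\frac{21}{40}-\frac{3b}5,\qquad
 w_2=\begin{cases}\frac{77}{100}-\frac b5,&b\ge0,\\[2pt]
                  \frac{77}{100}+\frac b{25},&b\le0.\end{cases}
$$
Integration over $|b|\le\frac12$ gives
$$
 \int w_1^2=\frac{489}{1600},\qquad \int w_1w_2=\frac{157}{400},\qquad
 \int w_2^2=\frac{16453}{30000}.
$$
On $\mathcal R$ the function $\widetilde f$ is $-b\omega$ for $\bu$ and
$-b\omega/3$ for $\bv$. For $v>\frac12$ it vanishes for $\bu$, while for $\bv$ we
have $\int\widetilde f^{\,2}da=(\frac6{25})^2v(1-v)$. The integral of the last
expression over $\frac12<v<1$ is $\frac3{625}$. Finally,
$\iint h^2=\frac{529}{5000}+\frac{13}{1800}+\frac9{1250}$. Therefore
\begin{align*}
 Q(\bu)&=\frac{489}{1600}+\frac{13}{200}=\frac{593}{1600},\qquad
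 \langle\bu,\bv\rangle=\frac{157}{400}+\frac{13}{600}=\frac{497}{1200},\\
 Q(\bv)&=\frac{16453}{30000}+\frac{13}{1800}+\frac3{625}
 +\frac{529}{5000}+\frac{13}{1800}+\frac9{1250}=\frac{61261}{90000},
\end{align*}
and (i) follows.

(ii) Let $h$ take the constant values $h_1$ on $\mathcal R$ and $h_2$ on
$\mathcal T$. Then $c+\int f\,dv$ has mean $1-\frac{h_1}2-\frac{h_2}8$ and variance
$\frac5{192}h_2^2$. Also $\iint\widetilde f^{\,2}=\frac1{12}h_2^2$ and
$\iint h^2=\frac12h_1^2+\frac18h_2^2$. Hence
\begin{equation}\label{eq_two}
 Q(\bv)=\Big(1-\frac{h_1}2-\frac{h_2}8\Big)^2+\frac{h_1^2}2+\frac{15h_2^2}{64}.
\end{equation}
For the given values this is $(900+450+60)/47^2=30/47$.
\end{proof}

\begin{remark}
The earlier constants are also values of $Q$. For $\omega=\frac89(4v+1)$ we get
$Q(\bu)=\frac8{27}$. For $h_2=0$ the minimum of \eqref{eq_two} is $\frac23$. In the
latter case $V_j$ reduces at the zeros of $L_j$ to the classical detector
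$1-L_{3-j}M_{3-j}$.
\end{remark}

\begin{remark}
One can separate the effects of the two ingredients. Keep $\omega$ as in
Proposition~\ref{prop_num}(i), and take $h_1=\frac12$, $h_2=0$, so that only
mollifiers occur. Then \eqref{eq_b1} gives the proportion
$\frac{137}{1200}=0.114\ldots$ of simple zeros. The rest of the gain in
Theorem~\ref{thm_main}(i), and all of the gain in (ii), is due to the
symmetrization \eqref{eq_sym}.
\end{remark}

\section{Mixed discrete mean value formula}

It remains to prove \eqref{eq_mean}. As in the work of S.~M.~Gonek \cite{Go} and
in \cite{CGG2,CGG3}, we turn the sum over zeros into a contour integral and use
the functional equation to produce additively twisted sums. The exponential weight
is the classical one from \cite[Chapter~VII]{Ti}. We write mollifiers as
superpositions of ratios of $L$-functions, as J.~B.~Conrey and N.~C.~Snaith do in
\cite{CS}, but no form of the ratios conjecture is assumed. The smooth cutoffs are
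handled in the manner of \cite[Appendix~D]{GT}.

\begin{theorem}\label{thm_mean}
Assume GRH. Let $\Phi,\Psi$ be admissible, let $j\in\{1,2\}$, and put
$W(s):=G_j(s;\Phi)+G_{3-j}(s;\Psi)$. Then, as $T\to\infty$,
$$
 \sum_{0<\gamma\le T}|W(\rho)|^2
 =\big(Q(c_\Phi+c_\Psi,f_\Phi,f_\Psi)+o(1)\big)N,
$$
where $\rho=\frac12+i\gamma$ runs over the zeros of $L_j$ with multiplicity.
\end{theorem}

\begin{remark}
For $\Psi=0$ and $\Phi=-aP(v)$ with $P(0)=1$, we have $W=L_j'M_j/\LL$, and the
constant is
$$
 \frac13+\int P+\Big(\int P\Big)^2+\frac1{12}\int (P')^2 .
$$
For $\chi_j=1$ this is the mollified second moment of \cite{CGG3}, see
\cite[Section~2]{BH}.
\end{remark}

We need some preparations. Fix $\theta<\frac12$ which serves for all the
admissible functions involved, and fix $\eps>0$ small in terms of $\theta$. Fix
$\lambda>0$ and put $\delta:=\lambda/T$. Implied constants may depend on these
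data, on the characters and on $\Phi,\Psi$, and $T$ is assumed to be large. We use
the standard consequence of GRH \cite[Theorem~5.19]{IK} that, for a character
$\psi$ modulo $r$ and $s$ with imaginary part $t$,
\begin{equation}\label{eq_lind}
 L(s,\psi)^{\pm1}\ll_\eps\big(r(2+|t|)\big)^\eps,\qquad
 \re s\ge\tfrac12+\tfrac\eps2 .
\end{equation}
For the exponent $+1$ and principal $\psi$, the right-hand side is to be
multiplied by $1+|s-1|^{-1}$.

Every admissible function has a representation
\begin{equation}\label{eq_nu}
 \Phi(a,v)=\int e^{-xa-yv}\,d\nu_\Phi(x,y),\qquad a,v\ge0,
\end{equation}
with a complex measure $\nu_\Phi$ all of whose absolute moments are finite. If
$\Phi$ is short, extend it to a function in $C_c^\infty(\R^2)$ vanishing for
$a\ge1$, and apply Fourier inversion to $\Phi e^{3a+5v}$. This gives a Schwartz
density on $\re x=3$, $\re y=5$. If $\Phi$ is long, apply Fourier inversion in $v$
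in the same way, and use
$$
 1=\frac1{2\pi i}\oint e^{-xa}\,\frac{dx}x,\qquad
 a=-\frac1{2\pi i}\oint e^{-xa}\,\frac{dx}{x^2}.
$$
This gives a sum of two product measures on $|x|=1$, $\re y=5$. For $\re s\ge1+\eps$
and $i=1,2$ we then have
\begin{equation}\label{eq_ratio}
\begin{aligned}
 G_i(s;\Phi)&=\int\frac{L_i(s+x/\LL)}{L_i(s+y/\LL)}\,d\nu_\Phi(x,y),\\
 \Pi(s):=\frac{L_j'(s)}{\LL\,L_j(s)}
 &=\frac1{2\pi i}\oint_{|w|=1}\frac{L_j(s+w/\LL)}{L_j(s)}\,\frac{dw}{w^2}.
\end{aligned}
\end{equation}

Choose $t_0\in[1,2]$ which is not an ordinate of a zero of $L_j$, and define
$$
 J(C,G):=\frac\delta i\int_{1+\eps+it_0}^{1+\eps+i\infty}
 C(s)\,\overline{G(1-\bar s)}\,e^{i\delta(s-1/2)}\,ds .
$$
In view of \eqref{eq_ratio}, we evaluate $J$ for products of ratios
$$
 C(s)=\prod_{n=1}^{n_0}\frac{L(s+x_n/\LL,\eta_n)}{L(s+y_n/\LL,\eta_n)},\qquad
 -1\le\re x_n\le3,\quad 0\le\re y_n\le5,
$$
where $n_0\le2$ and $\eta_n\in\{\chi_1,\chi_2\}$. Put
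$\Xi_0:=2+\sum_n(|x_n|+|y_n|)$.

\begin{lemma}\label{lem_J}
Let $G$ be the function \eqref{eq_G} formed with a character
$\eta\in\{\chi_1,\chi_2\}$ and an admissible $\Phi$. Put
$$
 R(\sigma):=\prod_{n:\,\eta_n=\eta}\frac{\sigma+y_n}{\sigma+x_n},\qquad
 K_R(x,y):=\frac1{2\pi i}\oint e^{\sigma-x}\,\frac{R(\sigma)}{R(y)}
 \Big(\frac1{\sigma-x}+\frac1{y-\sigma}\Big)d\sigma,
$$
where the contour encloses $x$ and the points $-x_n$, but not $y$. Then
$$
 J(C,G)=\int K_R(x,y)\,d\nu_\Phi(x,y)+O\big(\Xi_0^{O(1)}/\LL\big).
$$
\end{lemma}

\begin{proof}
For a Dirichlet series $D(s)=\sum d(m)m^{-s}$ with an Euler product, write
$D(s;\psi):=\sum d(m)\psi(m)m^{-s}$, and let $D_p(s;\psi)$ be its factor at $p$.
Put $\Xi:=\Xi_0+|x|+|y|$. Under the integral with respect to $\nu_\Phi$, we may
discard any error $O(\Xi^{O(1)}/\LL)$.

We make three observations, to be used in both cases below.
\begin{enumerate}
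\item[(a)] The main terms will be products of $L$-functions and their reciprocals,
taken within $O(1/\LL)$ of the $1$-line and at distance at least $1/\LL$ from
their poles. By \eqref{eq_lind} they are $\ll(\LL\Xi)^{O(1)}$, and so are the
asserted approximations to them. If $\Xi>\LL^{1/2}$, both are
$O(\Xi^{O(1)}/\LL)$. We may therefore assume $\Xi\le\LL^{1/2}$ when evaluating the
main terms.
\item[(b)] The character $\eta_n\bar\eta$ is principal exactly when
$\eta_n=\eta$. Hence
$$
 C(1+\sigma/\LL;\bar\eta)=R(\sigma)\big(1+O(\Xi/\LL)\big),\qquad \sigma\ll\Xi .
$$
\item[(c)] By a \emph{correction factor} we mean a product
$\prod_p(1+O(p^{-3/2}))$ whose factors are holomorphic in the shifts
$x/\LL,y/\LL,x_n/\LL,\dots$, the estimate being uniform when the real parts of the
shifts are small. Such a product is bounded. If it equals $1$ when all shifts
vanish, then it is $1+O(\Xi/\LL)$.
\end{enumerate}
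By linearity we may treat short and long functions separately.

\smallskip
\emph{The short case.} Write $C(s)=\sum\alpha(m)m^{-s}$. Then
$|\alpha(m)|\le d_4(m)m^{1/\LL}$, where $d_4$ is the fourfold divisor function. We
integrate term by term, using
$\int_{t_0}^\infty(m'/m)^{it}e^{-\delta t}dt\ll1/|\log(m'/m)|$. The terms with
$m\ne lk$ contribute $\ll\delta T^{2\theta+O(\eps)}$, which is negligible. Apart
from a factor $1+O(\delta)$, the remaining terms give the $\nu_\Phi$-integral of
the absolutely convergent sum
$$
 \sum_{l,k}\frac{\alpha(lk)\bar\eta(lk)\mu(k)}{l^{1+x/\LL}k^{1+y/\LL}}
 =\prod_p\Big(1+\big(1-p^{(x-y)/\LL}\big)
 \big(C_p(1+x/\LL;\bar\eta)-1\big)\Big).
$$
This is $C(1+x/\LL;\bar\eta)/C(1+y/\LL;\bar\eta)$ times a correction factor equal
to $1$ at zero shifts. By (b) and (c) it may be replaced by $R(x)/R(y)$, which is
the residue at $\sigma=x$ in $K_R$.

The other residues in $K_R$ are given by an integral over a contour in
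$\re\sigma\le2$ which does not depend on $x,y$. On this contour, $x$ enters only
through
$$
 e^{-x}\qquad\text{and}\qquad
 \frac{e^{-x}}{x-\sigma}=\int_0^\infty e^{-x(1+a)+\sigma a}\,da .
$$
The extension of $\Phi$ vanishes for $a\ge1$. So for each fixed $y$ both functions
integrate to zero in $x$ against the density of $\nu_\Phi$. This proves the lemma
for short $\Phi$.

\smallskip
\emph{The long case.} It suffices to replace $\overline{G(1-\bar s)}$ by
$$
 L(1-s+\beta,\bar\eta)\sum_kb_kk^{s-1},\qquad
 \beta:=\frac x\LL,\quad b_k:=\mu(k)\bar\eta(k)P\Big(\frac{\log k}\LL\Big),
$$
and to work uniformly in $|x|=1$. Here $P(v)=\int e^{-yv}d\nu_P(y)$ vanishes for
$v\ge\theta$. Let $q$ be the conductor of $\eta$, and substitute $s=u+\beta$. The
functional equation \cite[Theorem~12.11]{Ap} reads
$$
 L(1-u,\bar\eta)=\frac{\tau(\bar\eta)}q\Big(\frac q{2\pi}\Big)^u\Gamma(u)
 \big(e^{-\pi iu/2}+\eta(-1)e^{\pi iu/2}\big)L(u,\eta).
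$$
By Stirling's formula we may drop the second exponential and then extend the
integral to the whole vertical line, at a cost $O(\delta T^{\theta+O(\eps)})$. Put
$$
 D(u):=C(u+\beta)L(u,\eta)=\sum_m\frac{d(m)}{m^u},\qquad
 \delta':=i(e^{-i\delta}-1)=\delta+O(\delta^2).
$$
For $\xi>0$ we have
$\frac1{2\pi i}\int\Gamma(u)\xi^{-u}e^{-i(\pi/2-\delta)u}du=e^{-i\xi-\delta'\xi}$.
Hence, with $e(t):=e^{2\pi it}$ and apart from a factor $1+O(\delta)$, the
integral $J$ becomes
\begin{equation}\label{eq_twist}
 2\pi\delta\,\frac{\tau(\bar\eta)}q\sum_kb_kk^{\beta-1}
 \sum_md(m)\,e\Big(-\frac m{qk}\Big)e^{-2\pi\delta'm/(qk)} .
\end{equation}

For $H\ge1$ and a primitive character $\psi$ whose conductor divides $H$, put
$$
 e_\psi(m;H):=\frac1{\varphi(H)}
 \sum_{\substack{n\bmod H\\ (n,H)=1}}\bar\psi(n)\,e\Big(-\frac{mn}H\Big),
$$
and put $e_\psi(m;H):=0$ for all other primitive $\psi$. By orthogonality,
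$$
 e(-m/H)=\sum_\psi e_\psi(m;H),\qquad \sum_\psi|e_\psi(m;H)|^2=1 .
$$
In particular $\sum_\psi|e_\psi(m;H)|\le H^{1/2}$. Also
$e_\psi(mn;H)=\psi(n)e_\psi(m;H)$ for $(n,H)=1$, so that
$$
 E_\psi(u;H):=\sum_m\frac{d(m)e_\psi(m;H)}{m^u}
 =\frac{D(u;\psi)}{\prod_{p\mid H}D_p(u;\psi)}
 \sum_{m\mid H^\infty}\frac{d(m)e_\psi(m;H)}{m^u}.
$$
The last expression continues $E_\psi$ meromorphically to $\re u\ge\frac12+\eps$.
On the boundary line it gives, by \eqref{eq_lind},
$$
 \sum_\psi|E_\psi(u;H)|\ll H^{1/2}\big(H\Xi_0(1+|u|)\big)^{O(\eps)} .
$$
The inner sum in \eqref{eq_twist} equals
$$
 \frac1{2\pi i}\int_{(2)}\Gamma(u)\Big(\frac{qk}{2\pi\delta'}\Big)^u
 \sum_\psi E_\psi(u;qk)\,du .
$$
We move the line to $\re u=\frac12+\eps$. The new line contributes to
\eqref{eq_twist}
$$
 \ll\delta\,\Xi_0\sum_{k\le T^\theta}k^{-1}(kT)^{1/2}k^{1/2}\,T^{O(\eps)}
 \ll\Xi_0\,T^{\theta-1/2+O(\eps)},
$$
which is negligible because $\theta<\frac12$.

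By GRH, poles are crossed only for $\psi\in\{\bar\chi_1,\bar\chi_2\}$. Write
$u=1+(\sigma-x)/\LL$. The poles lie among the points $\sigma=x$ and $\sigma=-x_n$.
Let $\mathcal C$ be the boundary of the union of the unit discs about these
points. It has bounded length, and $-4\le\re\sigma\le2$ on it. We express the
residues as an integral over $\mathcal C$, insert the representation of $P$, and
put $z:=(y-\sigma)/\LL$, so that $\re z\ge3/\LL$. The residues contribute
\begin{equation}\label{eq_res}
 \int d\nu_P(y)\,\frac1{2\pi i}\oint_{\mathcal C}
 \frac{2\pi\delta\,\Gamma(u)}{(2\pi\delta')^u}\,
 \frac{\tau(\bar\eta)}{q\LL}\,\big(S_{\bar\chi_1}+S_{\bar\chi_2}\big)\,d\sigma,
\end{equation}
where
$$
 S_\psi:=q^u\sum_{k\ge1}\frac{\mu(k)\bar\eta(k)}{k^z}E_\psi(u;qk).
$$
The absolute convergence of this series, uniformly in $y$ and $\sigma$, will be
seen from its Euler product. Note that
\begin{equation}\label{eq_gam}
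 2\pi\delta\,\Gamma(u)(2\pi\delta')^{-u}=e^{\sigma-x}\big(1+O(\Xi/\LL)\big).
\end{equation}

Let $r:=q\cond\psi$. Write the squarefree $k$ as $k_0k_1$, with $k_0\mid r$ and
$(k_1,r)=1$. The Chinese remainder theorem gives
$$
 e_\psi(m;qk)=\bar\psi(k_1)\,e_\psi(m;qk_0)
 \prod_{p\mid k_1,\ p\nmid m}\Big(-\frac1{p-1}\Big).
$$
Thus for $p\mid k_1$ the factor $D_p(u;\psi)$ is replaced in $E_\psi(u;qk)$ by
$\bar\psi(p)\big(D_p(u;\psi)-\frac p{p-1}\big)$. Summing over $k$ we get
$$
 S_\psi=B_\psi\,D(u;\psi)\prod_{p\nmid r}
 \bigg(1-\frac{\bar\eta(p)\bar\psi(p)}{p^z}
 \Big(1-\frac p{(p-1)D_p(u;\psi)}\Big)\bigg),
$$
where the primes dividing $r$ give the bounded factor
$$
 B_\psi:=\frac{q^u}{\prod_{p\mid r}D_p(u;\psi)}
 \sum_{k_0\mid r}\frac{\mu(k_0)\bar\eta(k_0)}{k_0^z}
 \sum_{m\mid r^\infty}\frac{d(m)e_\psi(m;qk_0)}{m^u}.
$$
The factor at $p\nmid r$ is
$$
 1-\frac{d(p)\bar\eta(p)}{p^{u+z}}+\frac{\bar\eta(p)\bar\psi(p)}{p^{1+z}}
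 +O(p^{-3/2}).
$$
Since $u+z=1+(y-x)/\LL$, both fractions are $\ll p^{-1-3/\LL}$. This proves the
absolute convergence, and shows that
\begin{equation}\label{eq_S}
 S_\psi=A_\psi B_\psi\,
 \frac{D(u;\psi)\,L(1+z,\bar\eta\bar\psi)}{D(u+z;\bar\eta)}
\end{equation}
with a correction factor $A_\psi$.

By (b), the following hold up to factors $1+O(\Xi/\LL)$:
\begin{equation}\label{eq_three}
\begin{gathered}
 D(u;\bar\eta)\approx\frac{\varphi(q)}q\,\frac{\LL R(\sigma)}{\sigma-x},\qquad
 D(u+z;\bar\eta)\approx\frac{\varphi(q)}q\,\frac{\LL R(y)}{y-x},\\
 L(1+z,\eta\bar\eta)\approx\frac{\varphi(q)}q\,\frac{\LL}{y-\sigma}.
\end{gathered}
\end{equation}
If $\psi\ne\bar\eta$, then $\eta\psi$ is not principal. Using (b) for the other
character, we see that the numerator in \eqref{eq_S} is $\ll\Xi^{O(1)}$. Hence
$S_\psi\ll\Xi^{O(1)}/\LL$, which is negligible.

Let $\psi=\bar\eta$. At zero shifts $D_p(1;\bar\eta)=p/(p-1)$ for $p\nmid q$, so
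that $A_\psi=1$ there. In $B_\psi$ only $k_0=1$ contributes, and only $m=1$
contributes because $\eta$ is primitive. Thus
$B_\psi=q^u\eta(-1)\tau(\eta)/\varphi(q)$. Since
$\tau(\eta)\tau(\bar\eta)=\eta(-1)q$, we obtain from \eqref{eq_S} and
\eqref{eq_three}
$$
 \frac{\tau(\bar\eta)}{q\LL}\,S_{\bar\eta}
 =\frac{R(\sigma)}{R(y)}\,\frac{y-x}{(\sigma-x)(y-\sigma)}\,
 \big(1+O(\Xi/\LL)\big).
$$
We insert this and \eqref{eq_gam} in \eqref{eq_res} and arrive at $K_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_mean}]
We first compute the limits of $J(W,W)$ and $J(\Pi W,W)$. Let $G$ and $G^*$ each
be one of the two summands of $W$. Denote their characters by $\eta,\eta^*$, and
their variables in \eqref{eq_nu} by $(x,y)$ and $(x^*,y^*)$. By \eqref{eq_ratio}
and Lemma~\ref{lem_J}, the limits of $J(G^*,G)$ and $J(\Pi G^*,G)$ exist and do
not depend on $\lambda$. Each of them is the integral of a kernel against the
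product of the two measures. Put
$$
 \Delta:=x-y,\qquad \Delta^*:=x^*-y^*,\qquad I(x):=\int_0^1e^{-xa}\,da,
$$
and let $\iota:=1$ if $\eta^*=\eta$ and $\iota:=0$ otherwise.

For $J(G^*,G)$ we have
$$
 \frac{R(\sigma)}{R(y)}=1+\iota\,\frac{\Delta^*(\sigma-y)}{(\sigma+x^*)(y+y^*)} .
$$
So the integrand in $K_R$ is
$$
 k(\sigma):=e^{\sigma-x}\Big(\frac1{\sigma-x}+\frac1{y-\sigma}
 +\frac{\iota\,\Delta\Delta^*}{(\sigma-x)(\sigma+x^*)(y+y^*)}\Big),
$$
and the kernel is
\begin{equation}\label{eq_k1}
 1+\iota\,\frac{\Delta\Delta^*}{y+y^*}\,I(x+x^*).
\end{equation}

Consider now $J(\Pi G^*,G)$. If $\eta\ne\chi_j$, then $R$ does not depend on $w$,
and the kernel is zero. If $\eta=\chi_j$, then $R(\sigma)/R(y)$ acquires the
factor $\frac{\sigma(y+w)}{y(\sigma+w)}$. Take a contour in $\sigma$ which also
encloses the unit disc. The integration in $w$ turns this factor into
$\frac1y-\frac1\sigma$. We have
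$$
 \frac1{2\pi i}\oint\frac{e^{\sigma-x}\,d\sigma}{\sigma(\sigma-x)}=I(x),\qquad
 \frac1{2\pi i}\oint\frac{e^{\sigma-x}\,d\sigma}{\sigma(y-\sigma)}
 =\frac{1-xI(x)}y,
$$
and
$$
 \frac1{2\pi i}\oint\frac{e^{\sigma-x}\,d\sigma}{\sigma(\sigma-x)(\sigma+x^*)}
 =\iint_{0<a^*<a<1}e^{-xa-x^*a^*}\,da^*da=:I_2(x,x^*).
$$
Hence for $\eta=\chi_j$ the kernel is
\begin{equation}\label{eq_k2}
 \frac1{2\pi i}\oint k(\sigma)\Big(\frac1y-\frac1\sigma\Big)d\sigma
 =\frac\Delta y\,I(x)+\iota\,\frac{\Delta\Delta^*}{y+y^*}
 \Big(\frac{I(x+x^*)}y-I_2(x,x^*)\Big).
\end{equation}

By \eqref{eq_nu},
\begin{equation}\label{eq_dict}
\begin{gathered}
 c_\Phi=\int d\nu_\Phi,\qquad f_\Phi(a,v)=\int\Delta\,e^{-xa-yv}\,d\nu_\Phi,\\
 \int_0^1f_\Phi(a,v)\,dv=\int\frac\Delta y\,e^{-xa}\,d\nu_\Phi ,
\end{gathered}
\end{equation}
where we have used that $\Phi$ vanishes for $v\ge1$. In the same way
$1/(y+y^*)=\int_0^\infty e^{-(y+y^*)v}dv$ produces the integral in $v$ of a
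product of two amplitudes. In particular, the limits are real. The limit of
$$
 J(G^*,G)+J(\Pi G^*,G)+\overline{J(\Pi G,G^*)}
$$
is therefore given by the sum of the three kernels. Using
$I_2(x,x^*)+I_2(x^*,x)=I(x)I(x^*)$, we find from \eqref{eq_k1} and \eqref{eq_k2}
that for $\eta=\eta^*=\chi_j$ this sum is
$$
 \int_0^1\Big(1+\frac\Delta ye^{-xa}\Big)
 \Big(1+\frac{\Delta^*}{y^*}e^{-x^*a}\Big)da
 +\frac{\Delta\Delta^*}{y+y^*}\big(I(x+x^*)-I(x)I(x^*)\big).
$$
For $\eta=\chi_j\ne\eta^*$ it is $1+\Delta I(x)/y$, and the case
$\eta^*=\chi_j\ne\eta$ is symmetric. For $\eta=\eta^*\ne\chi_j$ it is
\eqref{eq_k1} with $\iota=1$. Adding the four cases and applying \eqref{eq_dict},
we obtain
\begin{equation}\label{eq_lim}
\begin{aligned}
 \lim_{T\to\infty}&\big(J(W,W)+2\re J(\Pi W,W)\big)\\
 &=Q(c_\Phi,f_\Phi,0)+2c_\Psi\Big(c_\Phi+\iint f_\Phi\Big)
 +c_\Psi^2+\iint f_\Psi^2\\
 &=Q(c_\Phi+c_\Psi,f_\Phi,f_\Psi).
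\end{aligned}
\end{equation}

It remains to relate \eqref{eq_lim} to the zeros. The function
$$
 F(s):=W(s)\,\overline{W(1-\bar s)}\,e^{i\delta(s-1/2)}
$$
satisfies $F(s)=\overline{F(1-\bar s)}$ and equals $|W(s)|^2e^{-\delta t}$ at
$s=\frac12+it$. Integrate $FL_j'/L_j$ around the half-strip
$-\eps\le\re s\le1+\eps$, $t\ge t_0$. The bottom side, and also the zeros with
$0<\gamma<t_0$, contribute $\ll T^{2\theta+O(\eps)}=o(T)$. On the left side we use
the functional equation in the form
$$
 -\frac{L_j'}{L_j}(s)=\overline{\frac{L_j'}{L_j}(1-\bar s)}+\Omega(s),\qquad
 \Omega(s)=\log t+O(1),
$$
where $\Omega$ is holomorphic in the half-strip. The first term gives the complex
conjugate of the integral over the right side. In the second term we move the
contour to the critical line. Thus
\begin{equation}\label{eq_cont}
\begin{aligned}
 \frac\lambda N\sum_{\gamma>0}e^{-\delta\gamma}|W(\rho)|^2
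 &=2\re J(\Pi W,W)\\
 &\quad+\delta\int_{t_0}^\infty\frac{\Omega(\frac12+it)}\LL\,
 |W(\tfrac12+it)|^2e^{-\delta t}\,dt+o(1).
\end{aligned}
\end{equation}

Without the factor $\Omega/\LL$, the last integral term is $J(W,W)+o(1)$, again by
moving the contour. It therefore has a finite limit which is the same for all
$\lambda>0$. Applying this with $\lambda=1/\kappa$, we see that
$$
 \limsup_{T\to\infty}\frac1T\int_{t_0}^{\kappa T}|W(\tfrac12+it)|^2dt\ll\kappa
$$
uniformly in $0<\kappa<1$. In this range of $t$ we have $\Omega/\LL\ll1$. For
$t\ge\kappa T$ we have
$|\Omega/\LL-1|e^{-\delta t}\ll_\kappa\LL^{-1}e^{-\delta t/2}$. Hence $\Omega/\LL$
may be replaced by $1$ in \eqref{eq_cont}, and \eqref{eq_lim} gives
$$
 \frac1N\sum_{\gamma>0}e^{-\lambda\gamma/T}|W(\rho)|^2
 \longrightarrow\frac1\lambda\,Q(c_\Phi+c_\Psi,f_\Phi,f_\Psi),\qquad\lambda>0 .
$$
The left-hand side is the Laplace transform of the positive measure with masses
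$|W(\rho)|^2/N$ at the points $\gamma/T$. By the continuity theorem for Laplace
transforms \cite[XIII.1, Theorem~2a]{Fe}, the mass of $(0,1]$ converges to
$Q(c_\Phi+c_\Psi,f_\Phi,f_\Psi)$.
\end{proof}

\begin{remark}
The hypothesis for $L$-functions other than $L_1$ and $L_2$ enters only through
Lemma~\ref{lem_J}. For the moments of $\zeta'$, the corresponding error terms are
estimated unconditionally in \cite{BH}. We have not attempted to carry that
argument over to the present setting.
\end{remark}

\end{document}
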